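# The scope of Prestel's theorem and the quantifier hierarchy for henselian valuations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Prestel gave a condition on an elementary class of residue fields under which one ∃∀-formula defines all henselian valuation rings with residue field in the class. We show that for perfect residue fields of any characteristic this condition is also necessary, even for non-uniform ∃∀-definitions with parameters. We then show that the quantifier hierarchy for henselian valuation rings is strict at every level $n\ge2$, in every characteristic. Previous lower bounds reached three quantifier blocks. Finally, in every positive characteristic we construct perfect residue fields that violate Prestel's condition but still admit uniform definitions. These definitions can require any prescribed number $n\ge4$ of quantifier blocks.

## 1. Introduction

Formulas are in the language of rings and have no parameters unless we say so. An $\exists_n$-formula is a prenex formula with $n$ alternating, possibly empty, quantifier blocks, the first existential. The $\forall_n$-formulas are defined dually. For a class $\mathcal C$ of fields, let $H(\mathcal C)$ be the class of henselian valued fields with residue field in $\mathcal C$. Trivial valuations and mixed characteristic are allowed.

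### Previous results

Prestel [P, Theorem 1] proved that one $\exists_2$-formula defines all henselian valuation rings with finite, pseudo-finite or hilbertian residue field. His proof applies to every elementary class $\mathcal C$ satisfying

> **(P)** No field in $\mathcal C$ has a nontrivial henselian valuation.

To my knowledge, the strongest later results are the following.

* Anscombe and Fehm [AF] characterized $\exists_1$- and $\forall_1$-definability of equicharacteristic henselian valuations in terms of the residue field.
* Boissonneau, De Mase, Jahnke and Touchard [B1, B2] proved that, for $k$ of characteristic $0$, all henselian valuations with residue field $k$ are definable with parameters if and only if the models of $\operatorname{Th}(k)$ satisfy (P). So for elementary classes of residue fields of characteristic $0$, uniform definability implies uniform $\exists_2$-definability. They note that their theorem fails in positive characteristic. The counterexamples known to me, such as $\mathbb F_p(t)^{\rm sep}$, are imperfect.
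* Prestel asked whether every definable henselian valuation ring is $\exists_2$- or $\forall_2$-definable. Halupczok and Jahnke [HJ] gave a counterexample. Khani, Shirani, Yadegari and Zarei [KSYZ] gave one that is neither $\exists_3$- nor $\forall_3$-definable. Both results concern definitions without parameters.

### New results

**Theorem A.** *For an elementary class $\mathcal C$ of perfect fields, the following are equivalent.*

1. *$\mathcal C$ satisfies (P).*
2. *There is a polynomial $P$ over $\mathbb Z$ such that, for all $(K,v)\in H(\mathcal C)$,*
$$\mathcal O_v=\{x\in K:\ \exists y_1\dots y_m\ \forall z\ \ P(x,\bar y,z)\ne0\}.$$
3. *For each $(K,v)\in H(\mathcal C)$, some $\exists_2$-formula with parameters defines $\mathcal O_v$.*

The implication (1)⇒(2) is a routine refinement of Prestel's argument and does not use perfectness. The main new part is (3)⇒(1) in positive characteristic. I do not prove this converse for imperfect fields.

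**Theorem B.** *Let $n\ge2$, and prescribe the characteristics of the field and its residue field as $(0,0)$, $(p,p)$ or $(0,p)$. There is such a henselian valued field whose valuation ring is $\exists_n$-definable without parameters but not $\forall_n$-definable even with parameters. The same holds with $\exists_n$ and $\forall_n$ exchanged.*

Applying this with $n+1$ gives a definable henselian valuation ring that is neither $\exists_n$- nor $\forall_n$-definable, even with parameters. Thus Prestel's question has a negative answer with any bound in place of two.

**Theorem C.** *For every prime $p$ and every $n\ge4$ there is a perfect field $k$ of characteristic $p$, carrying a nontrivial henselian valuation, such that:*

1. *one $\forall_n$-formula defines $\mathcal O_w$ in every henselian valued field $(K,w)$ whose residue field is elementarily equivalent to $k$;*
2. *some henselian valuation ring with residue field $k$ is not $\exists_n$-definable.*

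So uniform definability extends beyond (P) even for perfect residue fields, and the theorem of [B1, B2] does not extend to perfect fields. In contrast to characteristic $0$, the complexity of uniform definitions is unbounded.

The use of lexicographic sums of groups $\mathbb Z_{(\ell)}$ and their self-embeddings comes from [HJ]. The recursion in Section 4 is modelled on Ehrenfeucht–Fraïssé arguments for hierarchies of word languages, as in [T]. We transfer it to fields by direct limits, so no Ax–Kochen–Ershov principle is needed. Theorem C uses Artin–Schreier defect, which was used to define valuations in [KRS].

## 2. Quoted results

We write $\mathcal O_v$, $Kv$ and $vK$ for the valuation ring, residue field and value group. The notation $K\prec_\exists K'$ means that the field $K$ is existentially closed in $K'$.

We use the following standard facts [EP, Chapter 4]. A composite valuation is henselian if and only if both constituents are. A henselian valuation restricts to a henselian valuation on any relatively algebraically closed subfield. Two henselian valuations on a field are comparable if one of their residue fields is not separably closed.

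**Fact 2.1** ([P, Characterization Theorem]). *The valuation rings in an elementary class of valued fields are uniformly $\exists_2$-definable if and only if $K_1\prec_\exists K_2$ implies $\mathcal O_1\subseteq\mathcal O_2$ for all members $(K_1,\mathcal O_1)$, $(K_2,\mathcal O_2)$.*

**Fact 2.2** (Fehm [Fe]; see [P, Theorem 3]). *Let $f\in\mathbb Z[X]$ be monic and nonconstant. One $\exists_1$-formula defines all henselian valuation rings whose residue field is finite or pseudo-algebraically closed (PAC) and contains no root of $f$.*

**Fact 2.3** (Kuhlmann [Ku, Theorem 18]). *Let $L$ be a perfect field with a nontrivial henselian valuation. If an extension $L'$ of $L$ has a valuation that is trivial on $L$ and has residue field $L$, then $L\prec_\exists L'$.*

**Fact 2.4** (Lubotzky–van den Dries; a special case of [FJ, Theorem 23.1.1]). *There is a perfect PAC field in which $\mathbb F_q$ is relatively algebraically closed and whose absolute Galois group is free profinite of countably infinite rank.*

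## 3. Proof of Theorem A

The implication (2)⇒(3) is trivial.

### (1)⇒(2)

No member of $\mathcal C$ is separably closed. Otherwise an elementary extension of it would have a nontrivial valuation, which is automatically henselian.

Let $(K_1,\mathcal O_1),(K_2,\mathcal O_2)\in H(\mathcal C)$, with $K_1$ relatively algebraically closed in $K_2$. Then $\mathcal O_2\cap K_1$ is henselian, hence comparable with $\mathcal O_1$. By (P) it is not strictly smaller. So $\mathcal O_1\subseteq\mathcal O_2$. In particular, Fact 2.1 gives a uniform definition $\varphi$, and the underlying fields of $H(\mathcal C)$ form an elementary class.

In the spirit of [FP], add predicates $R_d(a_0,\dots,a_{d-1})$ saying that $Z^d+\sum a_iZ^i$ has a root. An embedding of fields in this language has relatively algebraically closed image, so it preserves $\varphi$. By the Łoś–Tarski theorem, $\varphi$ is equivalent on our class to an existential formula in the enlarged language.

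Now consider formulas of the shape $\exists\bar y\,\forall z\ P\neq0$. Every atomic or negated atomic formula is equivalent to one of these; for an equation $g=0$ use $\forall z\ (gz-1\ne0)$. They are closed under existential quantification. They are closed under conjunction, by multiplying polynomials. For disjunction, use a new existential variable $e$ and the polynomial
$$(e(e-1)z-1)\,(eP+(1-e)Q).$$
This proves (2).

### (3)⇒(1)

Suppose that $k_0\in\mathcal C$ has a nontrivial henselian valuation. Call a valued field *admissible* if it is countable, perfect, henselian and equicharacteristic, with residue field elementarily equivalent to $k_0$.

In a perfect henselian field, every subfield of the valuation ring extends to a field of representatives of the residue field. Indeed, a maximal subfield of the valuation ring is perfect. The residue field is algebraic over its image by maximality, and then equal to its image by Hensel's lemma.

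**Lemma 3.1.** *For every admissible $(K,v)$ there are an elementary extension $(K^*,v^*)$ and an admissible extension $(K',v')$ of $(K,v)$ such that*
$$K\subseteq K^*\prec_\exists K',\qquad Kv\prec K'v',\qquad \mathcal O_{v^*}\not\subseteq\mathcal O_{v'}.$$

*Proof.* Put $k=Kv$. By the Keisler–Shelah theorem, the residue field of some ultrapower of $(K,v)$ has a nontrivial henselian valuation $u$. Pass to an $\aleph_1$-saturated elementary extension of this structure, with $u$ named. The convex subgroup generated by $u(k^\times)$ and one nonzero value is then proper. Let $w$ be the corresponding coarsening of $u$. Finally take a countable elementary substructure containing $K$, with $u$ and $w$ named.

We obtain a countable $(K^*,v^*)\succ(K,v)$ and a nontrivial henselian valuation $w$ on $k^*=K^*v^*$. It is trivial on $k$, and the perfect field $L=k^*w$ has a nontrivial henselian valuation.

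Identify $L$ with a field of representatives in $k^*$ containing $k$. By Fact 2.3, $L\prec_\exists k^*$. Hence $k^*$ embeds over $L$ into an ultrapower $L^{\mathcal U}$. Its image $k'$ satisfies $k\subseteq L\subseteq k'$ and $k\prec k'$.

Let $v^+$ be the composite of $v^*$ and $w$. It is henselian, has residue field $L$, and restricts to $v$ on $K$. Choose a field of representatives $L\subseteq K^*$ for $v^+$. The ultrapower $N=(K^*,v^+)^{\mathcal U}$ then contains both $K^*$ and $k'$.

The compositum $K^*k'\subseteq N$ has residue field $k'$. To see this, write a nonzero element of $K^*[k']$ as $\sum a_ic_i$, with $a_i\in K^*$ and with $c_i\in k'$ linearly independent over $L$. After division by an $a_i$ of least value, its residue is a nonzero element of $k'$. The claim follows by taking quotients.

Let $(K',v')$ be the perfect hull of the henselization of $K^*k'$ inside $N$. It is admissible with residue field $k'$. Since $K^*\subseteq K'\subseteq N$, we have $K^*\prec_\exists K'$. Finally, $\mathcal O_{v'}\cap K^*=\mathcal O_{v^+}\subsetneq\mathcal O_{v^*}$. ∎

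Start with a trivially valued countable model of $\operatorname{Th}(k_0)$. Iterate the lemma to obtain a chain $(K_\alpha,v_\alpha)_{\alpha<\omega_1}$, taking unions at limits. The residue fields form an elementary chain. So every stage is admissible, and the union $(K,v)$ belongs to $H(\mathcal C)$. Since
$$K_\alpha\prec K_\alpha^*\prec_\exists K_{\alpha+1}$$
for all $\alpha$, each $K_\alpha^*$ is existentially closed in $K$.

Suppose that an $\exists_2$-formula $\varphi(x,\bar a)$ defines $\mathcal O_v$. By the Löwenheim–Skolem argument, there is $\alpha$ with $\bar a\in K_\alpha$ and $(K_\alpha,v_\alpha)\prec(K,v)$. Then $\varphi(x,\bar a)$ also defines $\mathcal O_{v_\alpha^*}$ in $K_\alpha^*$.

Choose $b\in\mathcal O_{v_\alpha^*}\setminus\mathcal O_{v_{\alpha+1}}$. The statement $\varphi(b,\bar a)$ holds in $K_\alpha^*$. It therefore holds in $K$, because $K_\alpha^*\prec_\exists K$. But $b\notin\mathcal O_v$. This contradiction shows that (3) fails. ∎

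## 4. Words, embeddings and formulas

### 4.1 Good morphisms

A *word* is a linear order $I$ in which each point $i$ carries a group $G_i$ and a *tag* $\nu_i\in\{0,1,2,\dots\}$. The group is either $\mathbb Q$ or the localization $\mathbb Z_{(\ell)}$ at a prime $\ell$. In the second case we say that $i$ has *colour* $\ell$. Tags matter only in Section 6.

A *morphism* $f:I\to J$ is a strictly increasing map with $G_i\subseteq G_{f(i)}$ and $\nu_i=\nu_{f(i)}$. We write $I+J$ for concatenation and $\mathbb Q\cdot I$ for the ordered sum of copies of $I$ indexed by $\mathbb Q$.

Every morphism is called *$0$-good*. A morphism $f:I\to J$ is *$(m+1)$-good* if, for each finite $S\subseteq I$, there is an $m$-good $g:J\to I$ such that $gf$ fixes $S$ pointwise.

The following are immediate by induction on $m$.

* An $(m+1)$-good morphism is $m$-good.
* Isomorphisms are $m$-good, and composition with an isomorphism preserves $m$-goodness.
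* An ordered sum of $m$-good morphisms is $m$-good. (Choose $g$ separately on each summand.)

Let $\Phi$ be any functor from finite words to fields. Extend it to all words by
$$\Phi(I)=\varinjlim_{S\subseteq I\text{ finite}}\Phi(S).$$
Each finite tuple in $\Phi(I)$ lies in some $\Phi(S)$. It is then fixed by $\Phi(f)$ whenever $f:I\to I$ fixes $S$ pointwise.

**Lemma 4.1.** *If $f$ is $m$-good, then $\Phi(f)$ preserves and reflects $\exists_m$-formulas. Consequently it preserves $\exists_{m+1}$-formulas.*

*Proof.* The second assertion follows from the first by carrying witnesses forward. The case $m=0$ is clear.

Let $f:I\to J$ be $(m+1)$-good. By induction, $\Phi(f)$ preserves $\exists_{m+1}$-formulas. Suppose that such a formula holds of $\Phi(f)(\bar a)$, where $\bar a\in\Phi(S)$ and $S$ is finite. Choose an $m$-good $g$ such that $gf$ fixes $S$. By induction, the formula holds of $\Phi(g)\Phi(f)(\bar a)=\bar a$. ∎

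### 4.2 Blocks

Fix distinct primes $\ell_0,\ell_1,r_1,\ell_2,r_2,\dots$. When working in residue characteristic $p$, choose them different from $p$.

Let $\bullet$ be a point with group $\mathbb Q$ and tag $0$. Let $\langle\ell\rangle$ be a point of colour $\ell$ and tag $0$. Let $T$ be the word of order type $\omega$ with all groups $\mathbb Q$ and successive tags $1,2,3,\dots$.

Define *ordinary blocks* $U_j$ and *exceptional blocks* $V_j$ by $U_0=\bullet$, $V_0=\langle\ell_0\rangle$, and
$$W_j=\mathbb Q\cdot U_j,\qquad Y_j=W_j+V_j+W_j,$$
$$U_{j+1}=\bullet+\langle\ell_{j+1}\rangle+Y_j+\langle r_{j+1}\rangle+T,$$
$$V_{j+1}=\bullet+\langle\ell_{j+1}\rangle+W_j+\langle r_{j+1}\rangle+T.$$
The two displayed coloured points are the *opening* and *closing brackets* of the block. Its *core* is the segment between the brackets, including both. The core of $U_0$ or $V_0$ is its only point.

**Lemma 4.2.** *For each $j$ there are a $j$-good morphism $e_j:V_j\to U_j$ and a $(j+1)$-good morphism $h_j:W_j\to Y_j$.*

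*Proof.* The morphism $e_0$ exists because $\mathbb Z_{(\ell_0)}\subseteq\mathbb Q$.

Suppose $e_j$ is given. Regard $Y_j$ as a sum indexed by $\mathbb Q$, with $V_j$ at index $0$ and $U_j$ elsewhere. Identify $W_j$ with the subsum over $\mathbb Q\setminus\{0\}$, and let $h_j$ be the inclusion.

Given a finite $S\subseteq W_j$, choose an order isomorphism $\pi:\mathbb Q\to\mathbb Q\setminus\{0\}$ fixing the indices of the blocks that meet $S$. Map the block at index $a$ to the block at index $\pi(a)$, by $e_j$ if $a=0$ and by the identity otherwise. This gives a $j$-good morphism $g:Y_j\to W_j$ such that $gh_j$ fixes $S$. So $h_j$ is $(j+1)$-good.

Take $e_{j+1}$ to be $h_j$ between the brackets and the identity elsewhere. ∎

### 4.3 Detecting exceptional blocks

Let $\Gamma_I=\bigoplus_{i\in I}G_i$. For $\gamma\ne0$, let $[\gamma]$ be the largest index in its support. Order $\Gamma_I$ by the sign of the coordinate at $[\gamma]$. An initial segment $J\subseteq I$ gives a convex subgroup $\Gamma_J$. For positive $\alpha,\beta$, put
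$$I(\alpha,\beta)=\{i\in I:[\alpha]<i\le[\beta]\}.$$

Define the following formulas of ordered groups, to be used for positive arguments:
$$\chi_\ell(\alpha,\beta):\quad \exists\xi\,\bigl(|\xi|\le\beta\ \wedge\ \forall\eta\ |\xi-\ell\eta|>\alpha\bigr).$$
Let $\theta_0=\chi_{\ell_0}$, and let $\theta_{m+1}(\alpha,\beta)$ be
$$\exists\alpha',\mu,\beta'\,\bigl(\alpha\le\alpha'\le\mu\le\beta'\le\beta\ \wedge\ \chi_{\ell_{m+1}}(\alpha',\mu)\ \wedge\ \chi_{r_{m+1}}(\mu,\beta')\ \wedge\ \neg\theta_m(\alpha',\beta')\bigr).$$

A *$j$-word* is an ordered sum of copies of $U_j$ and $V_j$, possibly followed by one point $\bullet$. For $m\le j$, unwinding the recursion exhibits pairwise disjoint convex copies of $U_m$ and $V_m$ in it. We call these its *$m$-blocks*. For $m\geq1$, the colours $\ell_m$ and $r_m$ occur only as brackets of $m$-blocks.

**Lemma 4.3.**

1. *Let $I$ be a $j$-word and $m\le j$. Then $\Gamma_I\models\theta_m(\alpha,\beta)$ if and only if $I(\alpha,\beta)$ contains the core of an exceptional $m$-block.*
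2. *Let $\Delta$ be a convex subgroup of an ordered abelian group $\Gamma$. For positive $\alpha,\beta\in\Delta$, the formula $\theta_m(\alpha,\beta)$ has the same truth value in $\Delta$ and $\Gamma$.*
3. *In valued fields whose valuation ring is defined by a fixed $\exists_1$-formula, $\theta_m(va,vb)$ is expressed by a fixed $\exists_{m+2}$-formula of rings.*

*Proof.* (1) We first show that $\chi_\ell(\alpha,\beta)$ holds exactly when $I(\alpha,\beta)$ has a point of colour $\ell$.

If $i$ is such a point, choose $\xi$ supported at $i$, with coordinate outside $\ell\mathbb Z_{(\ell)}$ and small enough that $|\xi|\le\beta$. Every $\xi-\ell\eta$ has a nonzero coordinate at $i>[\alpha]$, so $|\xi-\ell\eta|>\alpha$.

If there is no such point and $|\xi|\le\beta$, then a suitable $\ell\eta$ cancels all coordinates of $\xi$ above $[\alpha]$. Since $\ell G_{[\alpha]}$ is dense in $\mathbb Q$, we can also make the coordinate at $[\alpha]$ arbitrarily small. Then $|\xi-\ell\eta|<\alpha$.

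This settles $m=0$. Suppose that $\theta_{m+1}(\alpha,\beta)$ holds, with witnesses $\alpha',\mu,\beta'$. Then $I(\alpha',\beta')$ contains an opening bracket of level $m+1$ and a later closing bracket of that level. So it contains the core of the block to which the opening bracket belongs. If that block were ordinary, its core would contain an exceptional $m$-block. This contradicts $\neg\theta_m(\alpha',\beta')$, so the block is exceptional.

Conversely, suppose that $I(\alpha,\beta)$ contains the core of an exceptional $(m+1)$-block. Choose $\alpha\le\alpha'\le\mu\le\beta'\le\beta$ so that $[\alpha']$, $[\mu]$ and $[\beta']$ are its initial point, opening bracket and closing bracket. Then $I(\alpha',\beta')$ is exactly the core, which meets no exceptional $m$-block. So these elements are witnesses.

(2) If $|\xi|\le\beta$ and $|\xi-\ell\eta|\le\alpha$, then $\xi,\eta\in\Delta$. All other quantifiers are bounded by $\alpha$ and $\beta$.

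(3) Represent values by nonzero field elements. The relation $va\le vb$ says $b\in a\mathcal O_v$, so it is $\exists_1$. Strict inequalities are therefore $\forall_1$. The condition $|\xi-\ell\eta|>\alpha$ is a disjunction of two strict inequalities. Hence $\chi_\ell$ becomes $\exists_2$, and each step of the recursion adds one block. ∎

## 5. Proof of Theorem B

### The fields

In equal characteristic $p$, let $F=\mathbb F_p$. In equal characteristic $0$, let $F$ be a nonprincipal ultraproduct of the prime fields of order $3$ modulo $4$. This is a PAC field with no root of $X^2+1$.

For finite $S$, let $\Phi(S)$ be the Hahn series field $F((\Gamma_S))$. This is functorial in $S$. For any word $I$, the direct limit $\Phi(I)$ has a henselian valuation $v$ with residue field $F$ and value group $\Gamma_I$. Let $t_i$ be the monomial with exponent $1\in G_i$.

In mixed characteristic, put $F=\mathbb F_p$. The field $F((\Gamma_S))$ is perfect because $\Gamma_S$ is $p$-divisible. Let $E$ be obtained from $\mathbb Q_p$ by adjoining a compatible system of roots $p^{1/m!}$. Using Witt vectors, put
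$$\Phi(S)=\operatorname{Witt}\bigl(F((\Gamma_S))\bigr)[1/p]\otimes_{\mathbb Q_p}E.$$
By Eisenstein's criterion this is a field. Its $p$-adic valuation is henselian, with value group $\mathbb Q$ and residue field $F((\Gamma_S))$. Let $v$ be the composite with the Hahn valuation, and let $t_i$ be the Teichmüller lift of the monomial above. The Teichmüller lifts of monomials and the roots of $p$ identify the value group of $\Phi(I)$ with $\Gamma_{I+\bullet}$.

In all three cases, $\mathcal O_v$ is $\exists_1$-definable by Fact 2.2. For an initial segment $J\subseteq I$, let $v_J$ be the coarsening of $v$ corresponding to $\Gamma_J$. It is henselian and has the prescribed characteristics. Moreover,
$$t_i^{-1}\in\mathcal O_{v_J}\iff i\in J,\qquad\quad \Phi(f)(t_i)=t_{f(i)}.\tag{5.1}$$

Put $j=n-2$, $W=W_j$ and $Z=\mathbb Q\cdot Y_j$. Exceptional $j$-blocks occur cofinally and coinitially in $Z$, and do not occur in $W$. Since $W\cong\mathbb Q\cdot W$, summing copies of $h_j$ gives an $(n-1)$-good morphism $W\to Z$.

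### An $\exists_n$-definable ring that is not $\forall_n$-definable

Take $I=Z+W$ and $\mathcal O=\mathcal O_{v_Z}\subseteq\Phi(I)$. By Lemma 4.3,
$$x\in\mathcal O\iff vx\ge0\ \vee\ \exists\beta\,\bigl(0<-vx\le\beta\ \wedge\ \theta_j(-vx,\beta)\bigr),$$
and this is an $\exists_n$-definition.

Suppose that the complement of $\mathcal O$ is $\exists_n$-definable with parameters in $\Phi(S)$, where $S$ is finite. Cut the index sets at suitable irrational numbers to write
$$Z=Z'+Z'',\qquad W=W'+W'',\qquad S\subseteq Z'\cup W''.$$
There are isomorphisms $Z\to Z'$ and $W''\to W$ fixing the points of $S$. Since $W'\cong W$ and $Z''\cong Z$, there is also an $(n-1)$-good morphism $W'\to Z''$. The sum of these three maps is an $(n-1)$-good morphism
$$f:\ I=Z+W'+W''\longrightarrow Z'+Z''+W=I$$
that fixes $S$.

By Lemma 4.1, $\Phi(f)$ maps the complement of $\mathcal O$ into itself. But for $i\in W'$ we have $t_i^{-1}\notin\mathcal O$ and $t_{f(i)}^{-1}\in\mathcal O$, a contradiction.

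### A $\forall_n$-definable ring that is not $\exists_n$-definable

Take $I=W+Z$ and $\mathcal O=\mathcal O_{v_W}$. Then
$$x\notin\mathcal O\iff\exists\alpha\,\bigl(0<\alpha\le-vx\ \wedge\ \theta_j(\alpha,-vx)\bigr),$$
so $\mathcal O$ is $\forall_n$-definable.

Given a finite $S$, now cut so that $S\subseteq W'\cup Z''$. Summing maps $W'\to W$, $W''\to Z'$ and $Z\to Z''$ as before gives an $(n-1)$-good morphism $f:I\to I$ fixing $S$. For $i\in W''$, the map $\Phi(f)$ sends $t_i^{-1}\in\mathcal O$ outside $\mathcal O$. By Lemma 4.1, no $\exists_n$-formula with parameters in $\Phi(S)$ defines $\mathcal O$. ∎

## 6. Proof of Theorem C

We construct a functor in which a point with tag $m$ obstructs the solvability of the equations $x^q-cx=a$ for the $m$-th class of coefficients $c$. The end of a copy of $T$ is then the first place where all classes have been obstructed. This description survives elementary equivalence.

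Put $q=p^2$. Let $F$ be a countable elementary subfield of a field given by Fact 2.4. It is perfect and PAC, and its algebraic part is $\mathbb F_q$. By Fact 2.2, one $\exists_1$-formula defines all henselian valuation rings with residue field elementarily equivalent to $F$.

The field $F$ has infinitely many cyclic extensions of degree $q-1$. By Kummer theory, there are thus countably infinitely many distinct fields
$$E(c)=F(c^{1/(q-1)}),\qquad c\in F^\times.$$
Number them $1,2,3,\dots$, and let $\nu(c)$ be the number of $E(c)$. Write
$$\wp_c(X)=X^q-cX.$$
This polynomial is additive and separable. Its set of roots is $\ker\wp_c=\mathbb F_q\,c^{1/(q-1)}$.

### 6.1 One step

Let $L\supseteq F$ be a perfect field in which $F$ is relatively algebraically closed. Let $G$ be $\mathbb Q$ or $\mathbb Z_{(\ell)}$ with $\ell\ne p$, and let $\nu\ge0$. Inside the Hahn field $H=L((t^G))$, consider the Puiseux field
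$$M_0=\bigcup_{0<g\in G}L((t^g)).$$
It is perfect and henselian. Let $M=M(L;G,\nu)$ be the smallest subfield of $H$ that contains $M_0$ and satisfies
$$\xi\in H,\quad d\in F^\times,\quad \nu(d)\ne\nu,\quad \wp_d(\xi)\in M\quad\Longrightarrow\quad\xi\in M.\tag{6.1}$$

The field $M$ is algebraic over $M_0$. It is therefore perfect and henselian for the $t$-adic valuation, with residue field $L$ and value group $G$. Also $F$ is relatively algebraically closed in $H$, hence in $M$. Let $\mathcal O_M$ be the $t$-adic valuation ring.

**Lemma 6.1.** *Let $c\in F^\times$.*

1. *If $\nu(c)\ne\nu$, then $M=\wp_c(M)+L$.*
2. *If $\nu(c)=\nu$, then $t^{-1}\notin\wp_c(M)+\mathcal O_M$.*

*Proof.* Put $R(y)=(cy)^{1/q}$. For $b\in H$ with only negative exponents, let
$$s(b)=\sum_{m\ge0}R^m(b^{1/q}).$$
For each $\varepsilon>0$, only finitely many summands have an exponent below $-\varepsilon$. So $s(b)$ is a Hahn series. It satisfies $\wp_c(s(b))=b$.

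If instead $b$ has positive value, Hensel's lemma shows that $\wp_c(X)=b$ has exactly one solution of positive value in $H$. This solution lies in $M$ whenever $b$ does.

(1) Let $a\in M$ have constant term $a_0$. Treating its negative and positive parts separately, we find $x\in H$ with $\wp_c(x)=a-a_0$. By (6.1), $x\in M$.

(2) Put $s=s(t^{-1})$. Suppose that $t^{-1}-\wp_c(x)\in\mathcal O_M$ with $x\in M$. Then $y=s-x$ satisfies $\wp_c(y)\in\mathcal O_M$, so $y$ has nonnegative value. Let $y_0$ be its constant term. The element $y-y_0$ has positive value and $\wp_c(y-y_0)\in M$. Hence $y-y_0\in M$, and so $s\in M$. It remains to show that $s\notin M$.

The exponents of $s$ are $-1/q,-1/q^2,\dots$, so $s\notin M_0$. Every element of $M$ lies in a finite tower of adjunctions of type (6.1) over $M_0$. So if $s\in M$, there are a field $M_0\subseteq N\subseteq H$ and elements $\xi\in H$, $d\in F^\times$ with
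$$\wp_d(\xi)\in N,\qquad s\in N(\xi)\setminus N,\qquad E(d)\ne E(c).$$

Let $E=E(c)E(d)$. This finite Galois extension of $F$ is linearly disjoint from $H$. Therefore $s\notin NE$, and
$$D:=\operatorname{Gal}(N(\xi)E/N(\xi))\cong\operatorname{Gal}(E/F).$$
Since $\ker\wp_d\subseteq E$, the extension $N(\xi)E/NE$ is Galois. Let $A$ be its group. We have homomorphisms
$$\iota:A\to\ker\wp_d,\quad\tau\mapsto\tau\xi-\xi,\qquad\qquad \rho:A\to\ker\wp_c,\quad\tau\mapsto\tau s-s.$$
The first is injective. The second is nonzero because $s\notin NE$. The group $D$ acts on $A$ by conjugation. Both maps are $D$-equivariant, because $D$ fixes $\xi$ and $s$.

As $E(c)\ne E(d)$, some $\sigma\in D$ is trivial on exactly one of these two fields. It acts on each of the two kernels by a scalar in $\mathbb F_q^\times$. So $\sigma-1$ is zero on one kernel and injective on the other.

* If $\sigma-1$ is zero on $\ker\wp_d$, then it is zero on $A$. Thus $(\sigma-1)\rho=0$, and so $\rho=0$.
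* If $\sigma-1$ is zero on $\ker\wp_c$, then it is injective, hence bijective, on the finite group $A$. Since $\rho(\sigma-1)=0$, again $\rho=0$.

Both cases are contradictory. ∎

### 6.2 The functor

From now on, words do not use the colour $p$. Put $\Phi(\emptyset)=F$. For a finite word $S$ with largest point $i$, put
$$\Phi(S)=M\bigl(\Phi(S\setminus\{i\});G_i,\nu_i\bigr)\subseteq F((\Gamma_S)),$$
and call the new variable $t_i$.

An $F$-embedding $L\to L'$ and an inclusion $G\subseteq G'$ induce an embedding of Hahn fields. It maps $M(L;G,\nu)$ into $M(L';G',\nu)$, since the preimage of the latter field contains $M_0$ and satisfies (6.1). Also $L\subseteq M(L;G,\nu)$. By induction on the size of the target, the Hahn field embedding induced by a morphism $S\to S'$ therefore maps $\Phi(S)$ into $\Phi(S')$. So $\Phi$ is a functor.

For every word $I$, the field $\Phi(I)$ is perfect. It has a henselian valuation $v$ with residue field $F$ and value group $\Gamma_I$. For an initial segment $J$, the coarsening $v_J$ has residue field $\Phi(J)$, and its residue map is the identity on the subfield $\Phi(J)$. The relations (5.1) hold.

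For a unit $c$ of a valuation ring and positive values $\alpha,\beta$, define
$$\delta(c;\alpha,\beta):\quad\exists a\,\bigl(va\ge-\beta\ \wedge\ \forall x\ \ v(a-\wp_c(x))<-\alpha\bigr).$$
This condition persists when $\beta$ increases.

**Lemma 6.2.** *Let $c\in\Phi(I)$ be a $v$-unit with residue $c_0$. Then $\delta(c;\alpha,\beta)$ holds if and only if $I(\alpha,\beta)$ contains a point with tag $\nu(c_0)$.*

*Proof.* By Hensel's lemma, $c=c_0u^{q-1}$ for some unit $u$. Then $\wp_c(ux)=u^q\wp_{c_0}(x)$. So we may assume $c=c_0\in F^\times$. The identity
$$a-\wp_c(a^{1/q})=c\,a^{1/q}\tag{6.2}$$
lets us divide the value of $a$ by any power of $q$ without changing its class modulo the image of $\wp_c$.

Suppose that $i\in I(\alpha,\beta)$ has tag $\nu(c)$. By (6.2), the class of $t_i^{-1}$ contains an element of value at least $-\beta$. It suffices to show that this class has no element of value at least $-\alpha$.

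Assume that $v(t_i^{-1}-\wp_c(x))\ge-\alpha$, where $x\in\Phi(S)$ and $S$ is a finite set containing $i$ and the support of $\alpha$. Then $x$ is integral for the coarsening with residue field $\Phi(S_{\le i})$. Take residues. Since $[\alpha]<i$, the element $t_i^{-1}-\wp_c(\bar x)$ lies in the $t_i$-adic valuation ring of $\Phi(S_{\le i})$. This contradicts Lemma 6.1(2).

Conversely, suppose that the tag $\nu(c)$ does not occur in $I(\alpha,\beta)$. Let $a\in\Phi(S)$, with $S$ finite and $va\ge-\beta$. If $va<0$ and $i=[va]>[\alpha]$, then $i\in I(\alpha,\beta)$. Let $\bar a\in\Phi(S_{\le i})$ be the residue of $a$. By Lemma 6.1(1), $\bar a=\wp_c(x)+a_0$ with $x\in\Phi(S_{\le i})$ and $a_0\in\Phi(S_{<i})$. Thus
$$a-\wp_c(x)=a_0+(a-\bar a),\qquad v(a-\bar a)>0.$$
The value of this element is nonnegative or has leading index smaller than $i$.

After finitely many such steps, the value is nonnegative or has leading index at most $[\alpha]$. By (6.2) we can then make it at least $-\alpha$. So $\delta(c;\alpha,\beta)$ fails. ∎

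### 6.3 The uniform definition

Put $j=n-2\ge2$, and let
$$J=W_j+V_j,\qquad k=\Phi(J).$$
The field $k$ is perfect and has a nontrivial henselian valuation $v$. Let $\psi(\gamma)$ be the formula
$$\exists\alpha,\beta\,\Bigl(0<\alpha\le\beta\le\gamma\ \wedge\ \theta_j(\alpha,\beta)\ \wedge\ \forall c\,\bigl(vc=0\to\delta(c;\beta,\gamma)\bigr)\Bigr).$$

The valued field $(k,v)$ has the following two first-order properties.

**(i)** *No $\gamma$ satisfies $\psi$.*

The only exceptional $j$-block of $J$ is the final one. So $\theta_j(\alpha,\beta)$ forces $[\beta]$ to be at or beyond its closing bracket. Then $J(\beta,\gamma)$ is a finite subset of the final copy of $T$, and it omits some positive tag. By Lemma 6.2, $\delta(c;\beta,\gamma)$ fails for some $c\in F^\times$.

**(ii)** *There are $0<\alpha\le\beta$ satisfying $\theta_j(\alpha,\beta)$ such that, for every unit $c$, some $\gamma\ge\beta$ satisfies $\delta(c;\beta,\gamma)$.*

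Take $[\alpha]$ and $[\beta]$ to be the initial point and the closing bracket of $V_j$. Every positive tag occurs after $[\beta]$, so Lemma 6.2 applies.

Now let $(K,w)$ be any henselian valued field with $Kw\equiv k$. Since $v$ is definable in $k$, the field $Kw$ has a valuation $\bar v$ with $(Kw,\bar v)\equiv(k,v)$. In particular, $(Kw,\bar v)$ is henselian and satisfies (i) and (ii).

Write $v$ also for the composite of $w$ and $\bar v$ on $K$. It is henselian with residue field elementarily equivalent to $F$. So it is defined by an $\exists_1$-formula independent of $(K,w)$. Let $\Delta=\bar v(Kw)$ be the convex subgroup of $vK$ corresponding to $w$.

For positive $\alpha,\beta\in\Delta$ and a $v$-unit $c$ with $w$-residue $\bar c$, we have
$$(K,v)\models\delta(c;\alpha,\beta)\iff(Kw,\bar v)\models\delta(\bar c;\alpha,\beta).\tag{6.3}$$
Indeed, $va\ge-\beta$ implies $a\in\mathcal O_w$. If also $v(a-\wp_c(x))\ge-\alpha$, then $x\in\mathcal O_w$ by integrality. For $a,x\in\mathcal O_w$, each of these inequalities is equivalent to the corresponding inequality for the residues.

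Let $\gamma\in vK$ be positive.

* Suppose $\gamma\in\Delta$. By (6.3) and Lemma 4.3(2), $\psi(\gamma)$ has the same truth value in $K$ and $Kw$. By (i) it is false.
* Suppose $\gamma>\Delta$. Take $\alpha,\beta\in\Delta$ as in (ii). Then $\theta_j(\alpha,\beta)$ holds in $vK$. For every $v$-unit $c\in K$, (ii) and (6.3) give $\gamma_c\in\Delta$ with $\delta(c;\beta,\gamma_c)$. Since $\gamma_c<\gamma$, we get $\delta(c;\beta,\gamma)$. So $\psi(\gamma)$ is true.

Consequently
$$x\notin\mathcal O_w\iff vx<0\ \wedge\ \psi(-vx).$$

Translate this into the language of rings as in Lemma 4.3(3). The formula $\delta$ becomes $\exists_2$, so the last conjunct of $\psi$ becomes $\forall_3$. The formula $\theta_j$ becomes $\exists_n$. Since $n\ge4$, the whole condition is $\exists_n$. Its negation is the uniform $\forall_n$-definition required in Theorem C(1).

### 6.4 The lower bound

Let $I=J+J+\cdots$ be the sum of $\omega$ copies of $J$. On $\Phi(I)$, let $w=v_J$ be the coarsening given by the first copy. It is henselian with residue field $k$.

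Write $I=W_j+I'$, where $I'=V_j+J+J+\cdots$. The morphism
$$f=h_j+\mathrm{id}:\ I=W_j+I'\longrightarrow W_j+V_j+W_j+I'=J+I\cong I$$
is $(n-1)$-good. It sends the block $V_j$ of the first copy of $J$ to that of the second copy.

For $i$ in this block, (5.1) gives $t_i^{-1}\in\mathcal O_w$ and $\Phi(f)(t_i^{-1})\notin\mathcal O_w$. By Lemma 4.1, $\mathcal O_w$ is not $\exists_n$-definable. This proves Theorem C(2). ∎

## References

[AF] S. Anscombe, A. Fehm, *Characterizing diophantine henselian valuation rings and valuation ideals*, Proc. London Math. Soc. 115 (2017).

[B1] B. Boissonneau, A. De Mase, F. Jahnke, P. Touchard, *Growing spines ad infinitum*, arXiv:2501.10531.

[B2] B. Boissonneau, A. De Mase, F. Jahnke, P. Touchard, *Growing spines: ad infinitum et ad infinitesimalia*, arXiv:2512.04932.

[EP] A. Engler, A. Prestel, *Valued Fields*, Springer, 2005.

[Fe] A. Fehm, *Existential ∅-definability of henselian valuation rings*, J. Symb. Log. 80 (2015), 301–307.

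[FJ] M. Fried, M. Jarden, *Field Arithmetic*, 2nd ed., Springer, 2005.

[FP] A. Fehm, A. Prestel, *Uniform definability of henselian valuation rings in the Macintyre language*, Bull. London Math. Soc. 47 (2015).

[HJ] I. Halupczok, F. Jahnke, *A definable henselian valuation with high quantifier complexity*, Math. Log. Q. 61 (2015), 362–366.

[KRS] M. Ketelsen, S. Ramello, P. Szewczyk, *Definable henselian valuations in positive residue characteristic*, arXiv:2401.06884.

[KSYZ] M. Khani, S. Shirani, Z. Yadegari, A. Zarei, *Construction of a valued field whose valuation ring is definable but neither ∃∀∃ nor ∀∃∀-definable in the language of rings*, arXiv:2508.06876.

[Ku] F.-V. Kuhlmann, *Places of algebraic function fields in arbitrary characteristic*, Adv. Math. 188 (2004); arXiv:1003.5686.

[P] A. Prestel, *Definable henselian valuation rings*, J. Symb. Log. 80 (2015), 1260–1267.

[T] W. Thomas, *An application of the Ehrenfeucht–Fraïssé game in formal language theory*, Mém. Soc. Math. France 16 (1984).
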